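\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\Lk}{L^{\otimes k}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Nearly K\"ahlerian Embeddings from a Radial Parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Fix a closed symplectic manifold $(X,\omega)$ of dimension $2n$ and a
compatible almost-complex structure $J$, and put $g=\omega(\cdot,J\cdot)$.
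Suppose that $L\to X$ is a Hermitian line bundle carrying a unitary
connection $\nabla$ of curvature $-i\omega$, and let
$\Delta_k=\nabla^*\nabla$ act on sections of $\Lk$. The eigensections of
$\Delta_k-nk$ whose eigenvalues stay bounded as $k\to\infty$ span a space
$\calH_k$ (see \S2.1), which is the space of holomorphic sections when $X$ is
K\"ahler. Evaluation of sections at a point gives the Kodaira map
\[
F_k:\,X\longrightarrow\bbP\calH_k^* .
\]
Our purpose is to give a short and elementary proof of the following theorem
of Borthwick and Uribe, \cite[Theorem 1.1]{BU1}.

\begin{theorem}\label{Main}
Write $g_k^0$ and $\Omega_k$ for the Fubini-Study metric and form of
$\bbP\calH_k^*$. There are constants $C$ and $k_0$ such that, for $k>k_0$, the
map $F_k$ is defined on all of $X$, is an embedding, and satisfies
\begin{equation}\label{main}
\sup_X\Bigl|\frac1kF_k^*\Omega_k-\omega\Bigr|\le\frac Ck,
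\qquad
\sup_X\Bigl|\frac1kF_k^*g_k^0-g\Bigr|\le\frac Ck .
\end{equation}
\end{theorem}

As in \cite{BU1}, it follows that $F_k$ is close to being pseudo-holomorphic:

\begin{corollary}\label{Co}
Uniformly over unit vectors $u\in TX$,
\[
|\partial F_k(u)|^2=k+O(1),\qquad |\bar\partial F_k(u)|^2=O(1).
\]
\end{corollary}

For K\"ahler manifolds, results of this kind go back to Tian, \cite{T}; see
also Zelditch, \cite{Z}. The argument of \cite{BU1} rests on a description of
the projector onto $\calH_k$ in terms of Fourier integral operators of Hermite
type, \cite{BG}, \cite{BU2}. (Shiffman and Zelditch, \cite{SZ}, treat a
related family of spaces microlocally.) Ma and Marinescu,
\cite[Theorem 3.6]{MM}, gave a different proof, using finite propagation
speed, resolvent estimates for a rescaled operator, and formal power series.
The theorem can also be deduced from the kernel expansions of Kordyukov,
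\cite{K}, and of Charles, \cite{C2}, \cite{C3}. In each of these approaches
one first expands the projector in powers of $k^{-1/2}$, and then reaches the
rate $1/k$ through the parity of the coefficients. The expansions give more
than Theorem \ref{Main}; for example, Lu, Ma and Marinescu, \cite{LMM}, improve
the first estimate in (\ref{main}) to $O(k^{-2})$.

The proof below needs no expansion and no calculus of operators. Call a kernel
{\em radial} if it is a function of geodesic distance times parallel transport
along the geodesic. We observe that $k^{-1}\Delta_k$ acts on radial kernels
as it does in flat space, up to an error $O(1/k)$: there is no term of order
$k^{-1/2}$ to be corrected. Two explicit radial kernels, a Gaussian $G$ and a
Green function $E$, therefore satisfy
\[
GA=O(1/k),\qquad EA=1-G+O(1/k),\qquad\text{where } A=k^{-1}\Delta_k-n .
\]
These two relations imply in a few lines both the spectral gap that defines
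$\calH_k$ and the fact that the projector is $G+O(1/k)$. The theorem is then
read off from $G$. Besides the spectral theorem, the analysis we use consists
of Green's formula, Schur's test, and the interior elliptic and Sobolev
estimates on a Euclidean ball.

Several of the ingredients are old. A flat Green function times parallel
transport is the first term of Hadamard's parametrix. It is also the basic
device of gauge-invariant magnetic perturbation theory, \cite{N}, which is
applied to the Landau operator in the plane in \cite{CHP}. Faure and Tsujii,
\cite{FT}, obtain spectral gaps on $X$ by comparison with the flat model.
Gaussian sections are central to \cite{T} and \cite{D}, and the comparison of
a projector with an approximate reproducing kernel is the method of
\cite{BBS}. The closest work is that of Charles, \cite{C1}, \cite{C3}, who
starts from Gaussian kernels like $G$; in \cite{C3} he shows that they are
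within $O(k^{-1/4})$ of the projector, and then corrects them inside an algebra
of operators. The cancellation we use is implicit in the formulas for the
first-order term of the rescaled operator in \cite{MM} and \cite{LMM}. Our
contribution is to apply it to $G$ and $E$ together, which makes all
corrections unnecessary.

In \S2 we fix notation and prove the geometric lemma behind the cancellation.
The projector is estimated in \S3, and Theorem \ref{Main} is deduced in \S4.
A routine elliptic estimate is proved in the Appendix.

\section{Preliminaries}

\subsection{The quantizing spaces.}
Let $\calB_k=\Delta_k-nk$. The following is due to Guillemin and Uribe,
\cite{GU}. We do not assume it; a proof is given in \S3.3.

\begin{proposition}\label{Gap}
There are $C_0,c_0>0$ such that, for large $k$, no eigenvalue of $\calB_k$ has
absolute value in $[C_0,c_0k]$.
\end{proposition}

\begin{definition}
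$\calH_k$ is the sum of the eigenspaces of $\calB_k$ for the eigenvalues in
$(-C_0,C_0)$, and $\Pi$ is the orthogonal projector onto $\calH_k$.
\end{definition}

Increasing $C_0$ has no effect on $\calH_k$ once $k$ is large, so these are
the spaces of \cite{BU1}. We also use the normalization of the Fubini-Study
structure chosen there: at the point with homogeneous coordinates $\Psi$,
\begin{equation}\label{fs}
(g_k^0+i\Omega_k)(\xi,\xi')
=2\,\frac{\langle\xi,\xi'\rangle}{\norm{\Psi}^2}
-2\,\frac{\langle\xi,\Psi\rangle\langle\Psi,\xi'\rangle}{\norm{\Psi}^4},
\end{equation}
inner products being antilinear in the first argument.

\subsection{Rescaling.}
Let $\rho(x,y)$ be the distance function of $g$. We work at the scale of the
metric $kg$, and set
\[
r=\sqrt k\,\rho,\qquad A=k^{-1}\calB_k .
\]
Thus $r$ is the distance function of $kg$, and $A+n$ is its Laplacian on
$\Lk$. The pointwise norm of a tensor on $X$ or $X\times X$ is written
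$|\cdot|$ if computed with $g$, and $|\cdot|_k$ if computed with $kg$.
{\em All $L^2$ norms and Schwartz kernels refer to the volume form of $kg$.}
This constant change of measure affects neither $\Pi$ nor (\ref{fs}). An
operator $K$ and its kernel $K(x,y):\Lk_y\to\Lk_x$ are denoted by the same
letter, and $\norm K$ is the operator norm on $L^2$. Constants never depend on
$k$ or on points of $X$.

Fix $\epsilon>0$ smaller than the injectivity radius of $g$, and let
$U=\{\rho\le\epsilon\}\subset X\times X$. If $K$ vanishes outside $U$ and
$|K(x,y)|\le f(r)$, then Schur's test in geodesic polar coordinates gives
\begin{equation}\label{schur}
\norm K\le C\int_0^\infty f(r)\,r^{2n-1}\,dr .
\end{equation}
In the other direction we have the following standard estimate, whose proof is
recalled in the Appendix.

\begin{lemma}\label{Ell}
For each $m$ there are $N$ and $C$ such that every smooth kernel $K$ satisfies
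\[
\sup_{X\times X}|\nabla^mK|_k\le C\sum_{0\le j,l\le N}\norm{A^jKA^l}.
\]
\end{lemma}

\subsection{The radial gauge.}
For $(x,y)\in U$ let $\tau(x,y):L_y\to L_x$ be parallel transport along the
minimizing geodesic. It is smooth and unitary, and $\tau(y,x)=\tau(x,y)^*$.
The equation
\[
\nabla_x\tau=-i\alpha\otimes\tau
\]
defines a real one-form $\alpha$ in the variable $x$, depending smoothly on
$y$. Take normal coordinates $z$ for $g$ centered at $y$, and sum over
repeated indices. Then $d\alpha=\omega$ and $z^\nu\alpha_\nu=0$. Together these
give $\frac{d}{dt}\bigl(t\,\alpha_\nu(tz)\bigr)=t\,z^\mu\omega_{\mu\nu}(tz)$, so
\begin{equation}\label{gauge}
\alpha_\nu(z)=\int_0^1 t\,z^\mu\,\omega_{\mu\nu}(tz)\,dt
=\tfrac12\,z^\mu\,\omega_{\mu\nu}\bigl(\tfrac23z\bigr)+O(|z|^3).
\end{equation}
In particular $\alpha$ vanishes at $x=y$.

The three functions in the next lemma are zero in flat space. The point is
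that the last two vanish to one order more than is obvious.

\begin{lemma}\label{Geo}
With derivatives taken in $x$ and with respect to $g$, the smooth functions
\[
a=\dv\grad\frac{\rho^2}{2}-2n,\qquad b=|\alpha|^2-\frac{\rho^2}{4},\qquad
c=\dv\alpha
\]
on $U$ satisfy $a=O(\rho^2)$, $b=O(\rho^4)$ and $c=O(\rho^2)$.
\end{lemma}

\begin{proof}
In normal coordinates $\rho=|z|$ and $g_{\mu\nu}=\delta_{\mu\nu}+O(|z|^2)$, and
all Taylor remainders are uniform in $y$ by compactness. Since
$\grad(\rho^2/2)=z^\nu\partial_\nu$, we have
$a=z^\nu\partial_\nu\log\sqrt{\det g}=O(|z|^2)$.

Compatibility gives $|\omega(v,\cdot)|=|v|$ for every tangent vector $v$. Apply
this at the point $\frac23z$ to the vector with components $z^\mu$. It shows
that the covector $z^\mu\omega_{\mu\nu}(\frac23z)$ has squared Euclidean length
$|z|^2+O(|z|^4)$. By (\ref{gauge}), $b=O(|z|^4)$.

Finally, $*\omega=\omega^{n-1}/(n-1)!$ is closed, so $\omega$ is coclosed and
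$\partial_\nu\omega_{\mu\nu}(0)=0$. Using $\omega_{\nu\nu}=0$ we get
\[
c=\partial_\nu\alpha_\nu+O(|z|^2)
=\int_0^1t^2z^\mu(\partial_\nu\omega_{\mu\nu})(tz)\,dt+O(|z|^2)=O(|z|^2).
\qedhere
\]
\end{proof}

To keep track of derivatives, call a $k$-dependent tensor $q$ on $U$, possibly
with values in $\operatorname{Hom}(\Lk_y,\Lk_x)$, {\em tempered} if each
$|\nabla^mq|_k$, $m\ge0$, is bounded by a polynomial in $r$ that does not
depend on $k$. Sums, products and covariant derivatives of tempered tensors
are tempered. If $\beta$ is a fixed smooth covariant $l$-tensor on $U$, then
\begin{equation}\label{temp}
|\beta|=O(\rho^j)\quad\Longrightarrow\quad k^{(j+l)/2}\beta\ \text{ is tempered},
\end{equation}
because Taylor's formula gives
$|\nabla^m(k^{(j+l)/2}\beta)|_k=k^{(j-m)/2}|\nabla^m\beta|\le
Cr^{\max(j-m,0)}$.

For example, $r^2$ is tempered. So is $\tau^k=\tau^{\otimes k}$. Indeed, the
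derivative of $\tau$ in both variables is $-i\beta\otimes\tau$ for a one-form
$\beta$ on $U$, which vanishes at points of the diagonal by (\ref{gauge}) and
the symmetry of $\tau$. Hence $k\beta$ is tempered, and the claim follows by
repeatedly differentiating $\nabla\tau^k=-ik\beta\otimes\tau^k$.

\section{The spectral projector}

\subsection{Structure of $\Pi$.}
Choose a smooth cutoff $\chi=\chi(\rho)$ with values in $[0,1]$, equal to $1$
near $\rho=0$ and supported in $\{\rho<\epsilon\}$. To a real function
$f\in C^\infty(0,\infty)$ we associate the radial kernel
\[
T_f(x,y)=\chi(\rho)\,f(r)\,\tau^k(x,y),
\]
which satisfies $T_f(y,x)=T_f(x,y)^*$. The main example is the smooth kernel
\[
G=T_\gamma,\qquad\gamma(r)=(2\pi)^{-n}e^{-r^2/4}.
\]

\begin{theorem}\label{Ker}
For each $m\ge0$, we have
$\displaystyle\sup_{X\times X}|\nabla^m(\Pi-G)|_k=O(1/k)$.
\end{theorem}

The proof occupies this section. We begin by comparing $A$ with the operator
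by which it acts on radial kernels in flat space,
\[
A_0f=-f''-\frac{2n-1}{r}\,f'+\Bigl(\frac{r^2}{4}-n\Bigr)f .
\]

\begin{lemma}\label{Rad}
There are smooth tempered kernels $p$ and $q$, supported in $U$ and with
$|p|\le Cr^2$, such that for every $f$ we have, off the diagonal,
\[
A_xT_f=T_{A_0f}+\frac1k\,R_f,\qquad R_f=p\,\frac{f'(r)}{r}+q\,f(r).
\]
\end{lemma}

\begin{proof}
Let $\Delta=-\dv\grad$ be the scalar Laplacian of $g$ in the variable $x$. For
any function $h$,
\[
\Delta_k(h\,\tau^k)=\bigl(\Delta h+2ik\,\alpha(\grad h)+ik\,c\,h
+k^2|\alpha|^2h\bigr)\,\tau^k .
\]
Take $h=\chi f$. Its gradient is radial, so $\alpha(\grad h)=0$. Moreover
$k|\alpha|^2=r^2/4+kb$, and since $-\Delta\rho=(2n-1+a)/\rho$,
\[
\frac1k\Delta h=-\chi\Bigl(f''+\frac{2n-1+a}{r}f'\Bigr)
-2\rho\chi'(\rho)\,\frac{f'}{r}+\frac1k(\Delta\chi)f .
\]
This is the stated formula, with
\[
p=-k\bigl(\chi a+2\rho\chi'(\rho)\bigr)\tau^k,\qquad
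q=\bigl(k^2\chi b+ik\chi c+\Delta\chi\bigr)\tau^k .
\]
As $\chi'$ vanishes near the diagonal, the bounds on $p$ and $q$ follow from
Lemma \ref{Geo} and (\ref{temp}).
\end{proof}

\subsection{The parametrix.}
Put $w(r)=r^{2n-1}e^{-r^2/2}$. Direct differentiation shows that for any
function $\zeta(r)$,
\[
A_0(\zeta\gamma)=-\frac{(w\zeta')'}{w}\,\gamma .
\]
In particular $A_0\gamma=0$. We now choose $\zeta$ by
\[
\zeta'(r)=-\frac1{w(r)}\int_r^\infty w(t)\,dt,\qquad\zeta(1)=0,
\]
so that $\kappa=\zeta\gamma$ satisfies $A_0\kappa=-\gamma$, and we set
$E=T_\kappa$.

Since $\zeta'$ is bounded at infinity, $\kappa$ and $\kappa'$ are
$O(r^2e^{-r^2/4})$ there. At the origin $\kappa$ has the singularity of the
Newtonian potential. To see this, let $\sigma$ be the area of the unit sphere
in $\bbR^{2n}$. Then $\sigma\int_0^\infty w=(2\pi)^n$, so
$\sigma r^{2n-1}\zeta'\to-(2\pi)^n$ as $r\to0$, and consequently
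\begin{equation}\label{newton}
r^{2n-1}\kappa(r)\to0,\qquad\sigma\,r^{2n-1}\kappa'(r)\to-1 .
\end{equation}

\begin{proposition}\label{Par}
The operators $G$ and $E$ have the following properties.
\begin{enumerate}
\item $\norm{A^jGA^l}=O(1/k)$ for all $j,l\ge0$ with $j+l\ge1$.
\item $\norm E=O(1)$, and on smooth sections $EA=1-G+S$, with
$\norm S=O(1/k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Taking adjoints, we may assume $j\ge1$. By Lemma \ref{Rad} the kernel of
$AG$ is $k^{-1}(q-p/2)\gamma(r)$. It thus has the form $k^{-1}\gamma(r)$ times
a tempered kernel supported in $U$. Covariant differentiation in either
variable preserves this form, because $r^2$ is tempered. Hence the kernel of
$A^jGA^l$ has the same form, and (\ref{schur}) applies.

(2) We have $|E|\le|\kappa|$ and $|R_\kappa|\le Cr|\kappa'|+C(1+r)^N|\kappa|$ for
some $N$. By (\ref{newton}) and the decay at infinity, (\ref{schur}) shows
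that $\norm E$ and $\norm{R_\kappa}$ are bounded. Now fix $k$, a point $y$ and
a smooth section $s$. For small $\delta$, Green's formula for the metric $kg$
reads
\begin{multline*}
\int_{r>\delta}\Bigl(E(x,y)^*As(x)-\bigl(A_xE(x,y)\bigr)^*s(x)\Bigr)\\
=\int_{r=\delta}\tau^k(y,x)\Bigl(\kappa(\delta)\,\nabla_{\partial/\partial r}s(x)
-\kappa'(\delta)\,s(x)\Bigr),
\end{multline*}
the integrals being in $x$. By (\ref{newton}) the right side tends to $s(y)$ as
$\delta\to0$. By Lemma \ref{Rad}, $A_xE=-G+k^{-1}R_\kappa$ off the diagonal, so
the left side tends to $(EAs+Gs-k^{-1}R_\kappa^*s)(y)$. This proves the claim,
with $S=k^{-1}R_\kappa^*$.
\end{proof}

\subsection{Asymptotics.}
Both the gap and the estimate on $\Pi$ follow from Proposition \ref{Par}.

\begin{proof}[Proof of Proposition \ref{Gap}]
Let $M$ be a common bound for $k\norm{GA}$, $\norm E$ and $k\norm S$. If
$As=\lambda s$ and $\norm s=1$, then
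\[
|\lambda|\,\norm{Gs}\le M/k,\qquad\norm{s-Gs}\le M|\lambda|+M/k .
\]
Suppose that $k\ge4M$ and $|\lambda|\le1/(4M)$. The second inequality gives
$\norm{Gs}\ge1/2$, and the first then gives $k|\lambda|\le2M$. So we may take
$C_0=3M$ and $c_0=1/(4M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ker}]
By definition $\norm{A\Pi}\le C_0/k$, and by Proposition \ref{Gap} the
restriction of $A$ to $\calH_k^\perp$ has an inverse of norm at most $1/c_0$.
Therefore
\[
\Pi-G=(1-G)\Pi-G(1-\Pi)=E\,A\Pi-S\Pi-GA\,A^{-1}(1-\Pi)
\]
has norm $O(1/k)$. When $j+l\ge1$, the operators $A^j\Pi A^l$ and $A^jGA^l$
separately have norm $O(1/k)$. Thus $\norm{A^j(\Pi-G)A^l}=O(1/k)$ for all
$j,l\ge0$, and Lemma \ref{Ell} finishes the proof.
\end{proof}

\section{The embedding}

Let $k$ be large. On the set $\{r\le1\}$ we have $\chi=1$, so $|G|$ is bounded
below there, and each $|\nabla^mG|_k$ is bounded above. By Theorem \ref{Ker}
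we can therefore write
\begin{equation}\label{eta}
\Pi=e^{\eta}\,G\quad\text{on }\{r\le1\},\qquad
|\eta|+|\nabla\eta|_k+|\nabla^2\eta|_k\le C/k,
\end{equation}
for a smooth complex function $\eta$. In particular $\Pi(x,x)\ne0$, which
means that $F_k$ is defined at every $x$.

\subsection{The pullback.}
Choose a local unit section $\ell$ of $L$, and write an orthonormal basis of
$\calH_k$ as $\psi_j\,\ell^{\otimes k}$. Then $\Psi=(\psi_j)$ gives homogeneous
coordinates for $F_k$, and in this trivialization
\begin{equation}\label{gram}
\Pi(x,y)=\langle\Psi(y),\Psi(x)\rangle .
\end{equation}
Let $u,v$ be vector fields on $X$, with a subscript indicating the variable in
which they act. By (\ref{fs}) and (\ref{gram}),
\[
F_k^*(g_k^0+i\Omega_k)(u,v)=2\,u_yv_x\log\Pi\,\big|_{x=y}.
\]
Near the diagonal $\tau$ is represented by $e^{i\phi}$ with $\phi$ real, so
\[
\log\Pi=\text{const}-\tfrac14k\rho^2+ik\phi+\eta .
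\]

On the diagonal, $u_yv_x\rho^2=-2g(u,v)$. If $\nabla\ell=-i\theta\otimes\ell$,
then $v_x\phi=\theta(v)-\alpha(v)$, where $\theta(v)$ does not depend on $y$.
Since $\alpha(v)$ vanishes on the diagonal, we have there, by (\ref{gauge}),
\[
u_yv_x\phi=-u_y\bigl(\alpha(v)\bigr)=u_x\bigl(\alpha(v)\bigr)
=\tfrac12\,\omega(u,v).
\]
Lastly, $|u_yv_x\eta|\le|\nabla^2\eta|_k\,|u|_k|v|_k\le C|u||v|$ by
(\ref{eta}). Altogether,
\begin{equation}\label{pull}
F_k^*(g_k^0+i\Omega_k)(u,v)=k\,g(u,v)+ik\,\omega(u,v)+O(|u||v|).
\end{equation}
The real and imaginary parts of (\ref{pull}) are the estimates (\ref{main}).
They show in particular that $F_k$ is an immersion for large $k$.

\subsection{Near pseudo-holomorphicity.}
If $J^0$ is the complex structure of $\bbP\calH_k^*$, then $\partial F_k(u)$
and $\bar\partial F_k(u)$ are $\frac12\bigl(dF_k(u)\mp J^0dF_k(Ju)\bigr)$. Their
squared lengths are
\[
\tfrac14F_k^*g_k^0(u,u)+\tfrac14F_k^*g_k^0(Ju,Ju)\pm\tfrac12F_k^*\Omega_k(u,Ju),
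\]
so Corollary \ref{Co} follows from (\ref{pull}).

\subsection{Injectivity.}
An injective immersion of a compact manifold is an embedding, so the next
statement completes the proof of Theorem \ref{Main}.

\begin{proposition}
If $k$ is large and $x\ne y$, then $F_k(x)\ne F_k(y)$.
\end{proposition}

\begin{proof}
By (\ref{gram}) and the Cauchy-Schwarz inequality,
\[
Q(x,y):=\frac{|\Pi(x,y)|^2}{\Pi(x,x)\,\Pi(y,y)}\le1,
\]
with equality exactly when $F_k(x)=F_k(y)$. For $r\ge1$, Theorem \ref{Ker}
gives $Q\le e^{-1/2}+O(1/k)<1$.

For the remaining pairs, let $x(t)$, $|t|\le1$, be a geodesic with $x(0)=y$
and unit speed for $kg$. By (\ref{eta}),
\[
\log Q(x(t),y)=-\tfrac12t^2+2\operatorname{Re}\eta(x(t),y)
-\eta(x(t),x(t))-\eta(y,y).
\]
The curves $(x(t),y)$ and $(x(t),x(t))$ are geodesics of $X\times X$, so the
second derivative of this function is $-1+O(1/k)$. It is thus strictly concave
for large $k$. It attains its maximum, $0$, at $t=0$, and is therefore
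negative for $t\ne0$.
\end{proof}

\appendix

\section{The elliptic estimate}

We prove Lemma \ref{Ell}. Let $\Lambda=A+n+1=1+k^{-1}\Delta_k$. This operator
is self-adjoint, satisfies $\Lambda\ge1$, and is invertible on smooth sections.

Given $y\in X$, use the rescaled normal coordinates $Z=\sqrt k\,z$ on the ball
$\{|Z|<\epsilon\}$, and trivialize $\Lk$ there by $\tau^k(\cdot,y)$. The metric
$kg$ has coefficients $g_{\mu\nu}(Z/\sqrt k)$, and the connection has
coefficients $-i\sqrt k\,\alpha_\nu(Z/\sqrt k)$. Because $\alpha_\nu(0)=0$,
these functions and all their derivatives are bounded independently of $k$
and $y$, and $\Lambda$ is uniformly elliptic. Hence, for fixed concentric balls
$B'\subset B$ of different radii in this chart, the interior estimate
\[
\norm s_{H^{j+2}(B')}\le C\bigl(\norm{\Lambda s}_{H^j(B)}+\norm s_{L^2(B)}\bigr)
\]
holds with $C$ independent of $k$ and $y$. Iterate it $N$ times, where
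$2N>m+n$, and apply the Sobolev embedding theorem. For $j\le m$ this gives
\[
|\nabla^js(y)|_k\le C\sum_{l=0}^N\norm{\Lambda^ls}\le C'\norm{\Lambda^Ns}.
\]
In other words, the maps $D_{j,y}:s\mapsto(\nabla^j\Lambda^{-N}s)(y)$ are
uniformly bounded on $L^2$.

For a smooth kernel $K$ and $j,l\le m$ we have
\[
\nabla_x^j\nabla_y^lK(x,y)=D_{j,x}\,\bigl(\Lambda^NK\Lambda^N\bigr)\,D_{l,y}^* .
\]
This is clear for kernels of rank one, and follows in general by linearity
and continuity in the $C^\infty$ topology. Since derivatives in $x$ commute with
derivatives in $y$, we conclude that
$|\nabla^mK|_k\le C\norm{\Lambda^NK\Lambda^N}$. Expanding $\Lambda^N$ in powers
of $A$ gives the lemma. \qed

\end{document}
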